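# The simple modules, prime ideals and radical of the plactic algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple modules and the prime ideals of the plactic algebra of every finite rank, over every field. Over an algebraically closed field, a simple module is specified by a word without repeated letters and one nonzero scalar for each of its maximal decreasing runs. We also prove that the Jacobson radical is nilpotent, and we list the minimal primes.

## 1. Introduction

The plactic monoid $M$ on $[n]=\{1,\dots,n\}$ is defined by the Knuth relations $acb=cab$ for $a\le b<c$ and $bac=bca$ for $a<b\le c$. Its algebra $A=K[M]$ over a field $K$ is graded by the weight $\mathrm{wt}(w)$, whose coordinate $\mathrm{wt}_j(w)$ counts the letters $j$ in $w$. Functions on $M$ are extended linearly to $A$.

Motivated by the representation theory of $M$, Abram, Reutenauer and Saliola [1] described the stylic algebra, a finite-dimensional quotient of $A$ with $2^n$ simple modules, all one-dimensional. For $A$ itself, the best previous results concern small rank.

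- Cedó and Okniński [5] showed that $A$ is semiprimitive for $n\le3$, not prime for $n\ge3$, and not semiprime for $n\ge4$.
- For $n=3$, Kubat and Okniński [8] found the two minimal primes, and classified the simple modules over uncountable algebraically closed fields.
- For $n=4$, Cedó, Kubat and Okniński [4] constructed families of simple modules and proved that the Jacobson radical is nilpotent.

The simple modules of the related Chinese monoid are known in all ranks [9]. To my knowledge, those of $A$ had not been classified for any $n\ge4$, and nilpotency of the radical was open for every $n\ge5$. We settle both problems for all $n$.

### The results

An *arc* is a triple $\alpha=(a,b,D)$ with $1\le a<b\le n$ and $D\subseteq\{a+1,\dots,b-1\}$. For a word $w$ of length $m$ and $0\le k\le m$, let $Y_j(k)$ be the number of letters $j$ minus the number of letters $j+1$ among the first $k$ letters. Put
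$$\varepsilon_\alpha(w)=\max\sum_{j=a}^{b-1}Y_j(\tau_j).$$
The maximum is over $\tau_a,\dots,\tau_{b-1}\in\{0,\dots,m\}$ such that, for $a<j<b$,
$$\tau_j\le\tau_{j-1}\ \text{ if } j\in D,\qquad \tau_{j-1}\le\tau_j\ \text{ if } j\notin D.\tag{1}$$
This nonnegative integer depends only on the class of $w$ in $M$ (Section 3).

A *block sequence* $\mathbf B=(B_1,\dots,B_r)$, with $r\ge0$, is a sequence of disjoint nonempty subsets of $[n]$. Put $F_i=B_1\cup\dots\cup B_i$ and $B_{r+1}=[n]\setminus F_r$, and let $h(j)=i$ for $j\in B_i$. The *arcs of* $\mathbf B$ are the triples $(a,b,D)$ where $a<b$ are consecutive elements of some $B_i$ with $i\le r$, and $D=\{j\in F_{i-1}:a<j<b\}$.

Two blocks *overlap* if an element of one lies between two elements of the other. We call $\mathbf B$

- *full* if $F_r=[n]$;
- *reduced* if $\min B_i<\max B_{i+1}$ for all $i<r$;
- *linked* if it is full, its blocks have at most two elements, and consecutive blocks overlap.

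Reduced sequences correspond bijectively to words without repeated letters, the blocks being the maximal decreasing runs.

A word is *balanced* if it has no letter in $B_{r+1}$ and, for each $i\le r$, all letters of $B_i$ occur the same number $m_i$ of times. For $t\in(K^\times)^r$ define
$$\phi_{\mathbf B,t}(w)=\begin{cases}t_1^{m_1}\cdots t_r^{m_r}&\text{if $w$ is balanced and $\varepsilon_\alpha(w)=0$ for all arcs $\alpha$ of }\mathbf B,\\0&\text{otherwise,}\end{cases}$$
$$L(\mathbf B,t)=A/\{z\in A:\phi_{\mathbf B,t}(Az)=0\}.$$

**Theorem A.** *Let $K$ be algebraically closed. The modules $L(\mathbf B,t)$, with $\mathbf B$ reduced and $t\in(K^\times)^r$, are simple and pairwise non-isomorphic. Every simple left $A$-module is isomorphic to one of them.*

The simple modules of the stylic algebra are those with singleton blocks and all $t_i=1$.

For indeterminates $\xi=(\xi_1,\dots,\xi_r)$ and a prime ideal $\mathfrak p$ of $K[\xi_1^{\pm1},\dots,\xi_r^{\pm1}]$, put
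$$P(\mathbf B,\mathfrak p)=\{z\in A:\phi_{\mathbf B,\xi}(AzA)\subseteq\mathfrak p\},\qquad P_{\mathbf B}=P(\mathbf B,0).$$

**Theorem B.** *Let $K$ be any field. The ideals $P(\mathbf B,\mathfrak p)$ with $\mathbf B$ reduced are distinct, and they are exactly the prime ideals of $A$. Such an ideal is primitive if and only if $\mathfrak p$ is maximal, and it is then the annihilator of exactly one simple module. Every prime ideal is an intersection of primitive ideals.*

**Theorem C.** *Let $K$ be any field. The Jacobson radical of $A$ is nilpotent. The minimal prime ideals of $A$ are exactly the $P_{\mathbf B}$ with $\mathbf B$ linked.*

For $n=1,\dots,5$ this gives $1,1,2,6,20$ minimal primes. The value for $n=3$ agrees with [8].

The proof of Theorem A follows the pattern of Harish-Chandra theory. Eigenspaces of columns serve as Jacquet modules, and products of smaller plactic monoids serve as Levi subgroups. Theorem C rests on exchange arguments in the tropical representation of Johnson and Kambites [7]. The arc sets of full block sequences are Reading's noncrossing arc diagrams [12].

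## 2. Columns

We use standard facts on tableaux from [6]. For $I\subseteq[n]$, the *column* $c_I$ is the decreasing product of the elements of $I$. Write $I\le J$ if $|I\cap[j]|\ge|J\cap[j]|$ for all $j$. Every element of $M$ is uniquely a *tableau* $c_{I_1}\cdots c_{I_m}$ with $I_1\le\dots\le I_m$ nonempty.

The words equal in $M$ to products of columns $c_{[1,j]}$ are the Yamanouchi words, and these are closed under taking suffixes. Together with the reverse-complement anti-automorphism, this gives:

**(Y)** If $g'g$ is a power of $c_{[n]}$, then $g$ is a product of columns $c_{[1,j]}$ and $g'$ is a product of columns $c_{[j,n]}$.

The tableau of $c_Ic_J$ has at most two columns. By Schensted's theorem, the number of letters $\le j$ in its first column is $\max_{0\le k\le j}(|I\cap(k,j]|+|J\cap[k]|)$. Hence this tableau is given by the *move*
$$c_Ic_J=c_{I\cup X}\,c_{J\setminus X},\tag{2}$$
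where $X\subseteq J\setminus I$ is the set of places at which the function $k\mapsto|J\cap[k]|-|I\cap[k]|$, $k\ge0$, reaches a new strict maximum.

Thus $X=\emptyset$ exactly when $I\le J$, and nested columns commute. Adding a set disjoint from $I\cup J$ to both columns does not change $X$. Repeated moves turn any product of columns into its tableau, so (2) and $c_\emptyset=1$ present $M$ (compare [3]).

Given $\mathbf B$, call a column *compatible* if it is nested with every $F_i$. Put $\kappa=c_{F_1}\cdots c_{F_r}$.

**Lemma 2.1.** *For $x\in M$ and all large $N$, the element $\kappa^Nx\kappa^N$ is a product of compatible columns.*

*Proof.* Fix a set $F$ and write $x=c_{I_1}\cdots c_{I_m}$, allowing empty columns. We show by induction on $\sum_k|I_k\triangle F|$ that $c_F^Nxc_F^N$ is eventually a product of columns nested with $F$. Moves preserve this sum, so assume $I_1\le\dots\le I_m$.

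If $F\not\le I_1$, then $c_Fc_{I_1}=c_{F\cup X}c_{I_1\setminus X}$ with $\emptyset\ne X\subseteq I_1\setminus F$. The first factor commutes with $c_F$, and replacing $I_1$ by $I_1\setminus X$ lowers the sum. If $I_m\not\le F$, use $c_{I_m}c_F=c_{I_m\cup X}c_{F\setminus X}$ in the same way. Otherwise every $I_k$ equals $F$.

So, for each $i$, the element $\kappa^Nx\kappa^N$ is eventually a product of columns nested with $F_i$. Moves preserve this property, so its tableau has the property for all $i$ at once. ∎

The next lemma is a form of the cyclage of Lascoux and Schützenberger [10].

**Lemma 2.2.** *If $p,q\in M$ have the same weight, then $p^l=gg'$ and $q^l=g'g$ for some $l\ge1$ and $g,g'\in M$. The same holds in a direct product of plactic monoids on disjoint alphabets.*

*Proof.* Require in addition that $pg=gq$ and $g'p=qg'$. This defines an equivalence relation (shift equivalence), and it contains every pair $(xy,yx)$.

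Write a tableau as $xy$, with $y$ its first row. If all letters $\le j$ lie in $y$, then the restriction of $yx$ to $[j+1]$ is weakly increasing. So all letters $\le j+1$ lie in the first row of the tableau of $yx$. By iteration, every element is equivalent to the row of the same weight. In a direct product, treat one factor at a time. ∎

Let $\mathrm{St}_{2m}$ be the standard polynomial. Call a simple module *absolutely simple* if its only endomorphisms are the scalars.

**Lemma 2.3.** *There are graded ideals $0=\mathfrak j_0\subseteq\dots\subseteq\mathfrak j_d=A$ with the following properties.*

1. *For $z\in\mathfrak j_i$, the ring $zA$ satisfies, modulo $\mathfrak j_{i-1}$, an identity $\mathrm{St}_{2m}(x_1,\dots,x_{2m})x_{2m+1}=0$.*
2. *If $K'\supseteq K$ is a field and $V$ is an absolutely simple $K'[M]$-module, then the first $\mathfrak j_i$ that does not kill $V$ acts by operators of finite rank.*

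*Proof.* Identify a tableau with its vector of column multiplicities in $\mathbb N^\Omega$, where $\Omega$ is the set of nonempty subsets of $[n]$. Left multiplication by a letter is column insertion. It can alter only the first of a run of equal columns, because the letter bumped from that column passes unchanged through the others. So it translates the multiplicity vector by an amount depending only on the letter and on the support of the vector.

Let $\mathcal T$ be the algebra generated by the forward and backward shifts on the vector space with basis $\mathbb N$. It contains the ideal $\mathcal F$ of finitely supported matrices, and $\mathcal T/\mathcal F$ is a Laurent polynomial ring. (Its tensor powers are studied in [2].) Extend the left multiplications by zero on multiplicity vectors that are not tableaux. This embeds $A$, non-unitally, in $\mathcal T^{\otimes\Omega}$. The embedding is graded if the forward shift in factor $I$ has weight $\mathrm{wt}(c_I)$.

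Add up the ideals $\mathcal F^{\otimes\Omega'}\otimes\mathcal T^{\otimes(\Omega\setminus\Omega')}$ one at a time, in order of decreasing $|\Omega'|$. Each successive quotient is a ring of finitely supported matrices over a Laurent polynomial ring. Intersect this chain with $A$. For $z\in\mathfrak j_i$, the matrices representing $zA$ are supported in a fixed finite set of rows. The Amitsur–Levitzki theorem gives part 1.

For part 2, let $W\subseteq zV$ be a finite-dimensional subspace. By the density theorem, $zK'[M]$ induces every endomorphism of $W$. The multilinear identity of part 1 then forces $\dim W\le m$. ∎

## 3. Shapes and schedules

For $k$-subsets $I\le J$ and a word $w=w_1\cdots w_m$, let $\rho_{I,J}(w)$ be the maximum of $\#\{i:w_i\in S_i\}$ over chains $I\le S_1\le\dots\le S_m\le J$. We use the following theorem of Johnson and Kambites [7, Lemma 2.2 and Theorem 2.8]: *the numbers $\rho_{I,J}(w)$ depend only on the class of $w$ in $M$, and together they determine it.*

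Give $[k]\times[n-k]$ the product order, and label the cell $(p,q)$ by $\ell(p,q)=k-p+q$. Down-sets correspond to $k$-subsets of $[n]$: the empty down-set gives $[k]$, and adding a cell labelled $j$ replaces $j$ by $j+1$.

A *schedule* for a convex subset $Q$ is an order-preserving map $\tau:Q\to\{0,\dots,m\}$. We call $\tau(c)$ the *time* of the cell $c$. The *value* of $\tau$ is $\sum_{c\in Q}Y_{\ell(c)}(\tau(c))$, and $\varepsilon_Q(w)$ denotes the largest value. Write $Q$ as the difference of the down-sets of some $I\le J$. Recording when a chain adds each cell gives
$$\rho_{I,J}(w)=\varepsilon_Q(w)+\sum_{j\in J}\mathrm{wt}_j(w).\tag{3}$$

A *shape* is a nonempty connected convex subset of one of these rectangles, up to isomorphism of labelled posets. There are finitely many shapes. Since $\varepsilon_Q$ is additive over connected components, **the functions $\varepsilon_Q$, for shapes $Q$, are defined on $M$ and separate elements of equal weight.**

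The shapes without repeated labels are exactly the posets on cells $a,\dots,b-1$ defined by (1). The arc $(a,b,D)$ arises from $I=D\cup\{a\}$ and $J=D\cup\{b\}$. We identify arcs with these shapes.

Define $\mathrm{sg}_\alpha$ on $[a,b]$ to be $0$ at $a$ and $b$, $+1$ on $D$, and $-1$ elsewhere. The cells $p,\dots,q-1$ of $\alpha$ form an up-set exactly when $\mathrm{sg}_\alpha(p)\le0\le\mathrm{sg}_\alpha(q)$, and a down-set exactly when the reverse inequalities hold. For an arc of $\mathbf B$ we have $\mathrm{sg}_\alpha(j)=\operatorname{sign}(h(a)-h(j))$.

**Lemma 3.1.** *For a fixed weight $\mu$, the number of elements of $M$ that are products of $N$ elements of weight $\mu$ is bounded independently of $N$.*

*Proof.* A chain changes value at most $n^2$ times. So, on such products, $\rho_{I,J}$ differs by a bounded amount from $N\max_{I\le S\le J}\sum_{j\in S}\mu_j$. ∎

**Lemma 3.2.** *Let $\alpha=(a,b,D)$ be an arc of $\mathbf B$. Multiplication by any $c_{F_i}$, on either side, does not change $\varepsilon_\alpha$. For compatible columns,*
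$$\varepsilon_\alpha(c_{I_1}\cdots c_{I_m})=\max_{0\le l\le m}\sum_{k\le l}\big(\mathbf 1[a\in I_k]-\mathbf 1[b\in I_k]\big).$$

*Proof.* Suppose $S\le S'$ have equal size and $j\in S\setminus S'$. Replacing the least element of $S'$ above $j$ by $j$ gives a set between $S$ and $S'$ that contains $j$ and $S'\cap[j]$. Apply this while moving backwards through a decreasing word. It shows that an optimal chain for $\rho$ can be taken constant on each column factor. A factor $c_C$ then contributes $|S\cap C|$, where $S$ is that constant value.

Put $S^-=D\cup\{a\}$ and $S^+=D\cup\{b\}$. All sets $S$ between them lie in $[a,b]$. For compatible $C$ there are two possibilities.

- $C\cap[a,b]\subseteq D$ or $C\supseteq D\cup\{a,b\}$. Then $|S\cap C|$ is maximal at both $S^-$ and $S^+$. This covers $C=F_i$ and proves the first claim.
- $C\cap[a,b]$ is $S^-$ or $S^+$. Then $|S\cap C|$ is $|D|+1$ at that set, $|D|$ at the other, and at most $|D|$ in between.

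So, on a product of compatible columns, some optimal chain takes only the values $S^-$ and $S^+$. Now apply (3). ∎

For an arc $\alpha=(a,b,D)$ in the block $B_i$, define the compatible columns
$$u_\alpha=c_{F_{i-1}\cup(B_i\cap[1,a])},\qquad d_\alpha=c_{F_{i-1}\cup(B_i\cap[b,n])}.$$
In Lemma 3.2 they contribute $+1$ and $-1$ for $\alpha$, and $0$ for every other arc of $\mathbf B$.

## 4. The modules $L(\mathbf B,t)$

In this section $K$ is any field. Fix $(\mathbf B,t)$. For an $A$-module $V$ put
$$U=\{v\in V:c_{F_i}v=t_1\cdots t_i\,v\text{ for }1\le i\le r\}.$$
Let $G$ be the direct product of the plactic monoids on $B_1,\dots,B_{r+1}$, with columns written $\bar c_X$ for $X\subseteq B_i$. Let $\bar c_X$ act on $U$ as $(t_1\cdots t_{i-1})^{-1}c_{F_{i-1}\cup X}$. By the remarks after (2), this defines an action of $G$.

For $i\le r$, the central element $\bar c_{B_i}$ acts as $t_i$. A compatible column $c_I$ acts as $\prod_i\bar c_{I\cap B_i}$. Let $\theta$ be the eigenvalue of $\kappa$ on $U$. By Lemma 2.1, for $z\in A$ and large $N$ there is $E(z)\in K[G]$, homogeneous if $z$ is, such that
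$$\theta^{-N}\kappa^Nzv=E(z)v\qquad(v\in U).\tag{4}$$
In particular, if $v$ and $zv$ both lie in $U$, then $zv=E(z)v$.

For an arc in $B_i$ put $\bar u_\alpha=\bar c_{B_i\cap[1,a]}$ and $\bar d_\alpha=\bar c_{B_i\cap[b,n]}$. The $\bar u_\alpha$ commute with each other, as do the $\bar d_\alpha$, and $\bar d_\alpha\bar u_\alpha=\bar c_{B_i}$.

Call a nonempty $X\subseteq B_i$ *forbidden* if $i=r+1$ or $X$ is not an initial segment of $B_i$. A *vacuum vector* of type $(\mathbf B,t)$ is a nonzero $v\in U$ with $\bar c_Xv=0$ for all forbidden $X$.

**Lemma 4.1.** *Let $v$ be a vacuum vector. Every nonzero element of $K[G]v$ is sent into $K^\times v$ by some monomial in the $\bar d_\alpha$.*

*Proof.* Suppose a tableau on $B_i$ has a forbidden column. The last such column contains all later columns, so it commutes with them, and the tableau kills $v$. Thus an element of $G$ that does not kill $v$ is a product of elements $\bar u_\alpha$ and $\bar c_{B_i}$ with $i\le r$. In particular it satisfies $\mathrm{wt}_a\ge\mathrm{wt}_b$ for every arc.

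So $K[G]v$ is spanned by the vectors $\bar u^\lambda v$, in multi-index notation, and $\bar d^\nu\bar u^\lambda v=0$ unless $\nu\le\lambda$ coordinatewise. Also $\bar d^\lambda\bar u^\lambda v\in K^\times v$. Given a nonzero combination of the $\bar u^\lambda v$, apply $\bar d^\nu$ with $\nu$ maximal among the exponents that occur. ∎

**Proposition 4.2.** *Let $v$ be the image of $1$ in $L=L(\mathbf B,t)$.*

1. *The vector $v$ is a vacuum vector, and every nonzero vector of $L$ is sent into $K^\times v$ by an element of $M$. The module $L$ is absolutely simple.*
2. *Every simple module with a vacuum vector of type $(\mathbf B,t)$ is isomorphic to $L$.*
3. *Each vector of $L$ is killed by $(c_{F_i}-t_1\cdots t_i)c_{F_i}^N$ for large $N$.*

*Proof.* (1) Write $\phi=\phi_{\mathbf B,t}$. We have $\phi(1)=1$, and Lemma 3.2 gives
$$\phi(c_{F_i}x)=\phi(xc_{F_i})=t_1\cdots t_i\,\phi(x).$$
So $0\ne v\in U$. Let $X\subseteq B_i$ be forbidden, and suppose $w=xc_{F_{i-1}\cup X}$ is balanced. Then $i\le r$, and some arc in $B_i$ has $a\notin X$ and $b\in X$. Scheduling all its cells at the end of $x$ gives the value $1$, so $\phi(w)=0$. Hence $v$ is a vacuum vector.

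If $zv\ne0$, choose $x\in M$ with $\phi(xz)\ne0$. Then $\kappa^Nxzv$ is nonzero, and it lies in $K[G]v$ for large $N$ by (4). Lemma 4.1 sends it into $K^\times v$. So $L$ is simple.

By (4), $U=K[G]v$. An endomorphism sends $v$ to a vector of $U$ killed by all $\bar d_\alpha$. By Lemma 4.1 this vector is a multiple of $v$.

(2) Let $v'$ be a vacuum vector in a simple module $V\not\cong L$. Then the vacuum vector $(v,v')$ generates $L\oplus V$. By (4), $(v,0)\in K[G](v,v')$. This contradicts Lemma 4.1.

(3) By Lemma 2.1 for the sequence $(F_i)$, the element $c_{F_i}^Nzc_{F_i}^N$ commutes with $c_{F_i}$ for large $N$. Apply it to $v$. ∎

Exchanging two adjacent blocks that do not overlap, together with their parameters, changes neither the arcs nor $\phi$. If $\min B_i>\max B_{i+1}$, this exchange lowers the number of inversions. So every $L(\mathbf B,t)$ equals one with $\mathbf B$ reduced.

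**Lemma 4.3.** *If $\mathbf B$ is reduced, it is determined by the family of sets $J$ for which $c_J$ has a nonzero eigenvalue on $L(\mathbf B,t)$.*

*Proof.* The family contains every $F_i$. If $J$ belongs to it, there are $x,y\in M$ with $\phi(xc_J^Ny)\ne0$ for infinitely many $N$. Since these words are balanced, $J$ is a union of some of $B_1,\dots,B_r$.

Let $(a,b,D)$ be an arc of $\mathbf B$ and let $a<j<b$. If $j\in D$, schedule the cells $a,\dots,j-1$ at the end of $c_J^N$ and the others at its start. The value is $N(\mathbf 1[a\in J]-\mathbf 1[j\in J])$ plus a constant. So $a\in J$ implies $j\in J$. If $j\notin D$, the opposite schedule shows that $j\in J$ implies $b\in J$.

It follows that two sequences $\mathbf B,\mathbf B'$ with the same family have the same blocks, and that overlapping blocks occur in the same order in both.

Suppose they are reduced and different. Let $C$ in $\mathbf B$ and $C'$ in $\mathbf B'$ be the blocks at the first position where they differ. These do not overlap, so by symmetry assume $\min C>\max C'$. The blocks of $\mathbf B$ from $C$ up to, but excluding, $C'$ all follow $C'$ in $\mathbf B'$, so none of them overlaps $C'$. The last of them lying entirely to the right of $C'$ also lies entirely to the right of its successor. This contradicts reducedness. ∎

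## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Over an algebraically closed field, every absolutely simple $A$-module $V$ has a vacuum vector.*

*Proof.* Let $\mathfrak j$ be the graded ideal of Lemma 2.3 that acts nontrivially on $V$ by operators of finite rank. Choose $(\mathbf B,t)$ with $U\ne0$ and $r$ as large as possible; $r=0$ is allowed.

**Step 1. If $\emptyset\ne X\subseteq B_i$ and $\bar c_X$ acts bijectively on a nonzero subspace $W\subseteq U$, then $i\le r$ and $X=B_i$.**

Put $c=c_{F_{i-1}\cup X}$. Take $0\ne v\in W$ and $z\in\mathfrak j$ with $zv=v$. By Lemma 2.1, $c^Nzc^N$ commutes with $c$ for large $N$. Its image is finite-dimensional and $c$-stable, and it contains $c^Nv$ because $v\in c^NW$. So $c$ has an eigenvector in $W$ with nonzero eigenvalue. By maximality of $r$, the set $F_{i-1}\cup X$ is one of $F_1,\dots,F_r$.

**Step 2. Some homogeneous $s\in K[G]$ has finite nonzero rank on $U$ and satisfies $\bar d_\alpha sU=0$ for all arcs $\alpha$.**

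By (4) and the density theorem, $K[G]$ acts densely on $U$. Take $z\in\mathfrak j$ fixing a nonzero vector of $U$. For some homogeneous component $z'$ of $z$, the element $s=E(z')$ has finite nonzero rank on $U$.

For each letter $x$ of $G$, either $x$ commutes with $\bar d_\alpha$, or $\bar d_\alpha x$ is a column containing $\bar d_\alpha$. In both cases $\bar d_\alpha^{k+1}x\in G\bar d_\alpha^k$. So the vectors killed by a power of $\bar d_\alpha$ form a $G$-submodule of $U$. If this submodule were zero, then $\bar d_\alpha$ would be bijective, since $\bar d_\alpha\bar u_\alpha$ is a nonzero scalar on $U$. Step 1 excludes this.

Hence the commuting operators $\bar d_\alpha$ are locally nilpotent on $U$. Multiply $s$ on the left by a suitable monomial in them.

**Step 3. Suppose $z\in K[G]$ is homogeneous and $zv=v\ne0$ in $U$. Then the semigroup $S$ generated by the support of $z$ contains an element $p$ such that $K[p]v$ is finite-dimensional and $p^Nv\ne0$ for all $N$.**

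Let $W_N$ be the span of the vectors $x_1\cdots x_Nv$ with all $x_i$ in the support of $z$. Since $v\in W_1$, these spaces increase. By Lemma 3.1, applied to each factor of $G$, their dimensions are bounded. So their union $W$ is a finite-dimensional $S$-module generated by $v$.

Let $\overline W$ be a simple quotient of $W$, and let $\bar v\ne0$ be the image of $v$. Since $z\bar v=\bar v$, Burnside's theorem shows that $S$ spans $\operatorname{End}\overline W$. Take an element of $S$ of least positive rank on $\overline W$. Multiply it on the right by an element of $S$ so that it does not kill $\bar v$. Then multiply on the left to obtain $p\in S$ of nonzero trace. By minimality of the rank, this last multiplication does not change the kernel, and all powers of $p$ have that same kernel. This proves Step 3.

**Step 4. Every nonzero vector of $sU$ is a vacuum vector.**

Suppose $\bar c_XsU\ne0$ with $X$ forbidden. By density, $\operatorname{tr}(y\bar c_Xs)\ne0$ for some $y\in G$. So the homogeneous element $sy\bar c_X$ has a nonzero eigenvalue, with an eigenvector $v\in sU$. After rescaling, Step 3 gives $p\in G\bar c_X$ that has a nonzero eigenvalue and satisfies $p^Nv\ne0$ for all $N$.

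Let $q\in G$ have the weight of $p$ and be, in each factor, a product of nested columns. By Lemma 2.2, $p^l=gg'$ and $q^l=g'g$. So $q^l$ has a nonzero eigenvalue. The columns of $q$ commute, so they act bijectively on the corresponding eigenspace. By Step 1, $q$ is a product of elements $\bar c_{B_i}$ with $i\le r$.

By (Y), $g'$ is a product of such elements and of elements $\bar d_\alpha$. Since $g'v\ne0$ and $v\in sU$, no $\bar d_\alpha$ occurs. So $g'$ is central, and $p^l=q^l$. Thus $\bar c_X$ is a right factor of $q^l$. By (Y), $X$ is not forbidden, a contradiction. ∎

**Corollary 5.2.** *Over any field $K$, every simple $A$-module is isomorphic to a module $L(\mathbf B,t)$ formed over a finite extension $K'=K[t_1,\dots,t_r]$. Conversely, every such module is simple over $A$.*

*Proof.* Let $V$ be simple, and let $K'$ be a maximal subfield of the division ring $\operatorname{End}_AV$. Then $V$ is absolutely simple over $K'[M]$. By density it remains so after extension to the algebraic closure of $K'$. There it becomes some $L(\mathbf B,t)$, by Propositions 5.1 and 4.2.

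Some vector of $V$ is killed by no power of $c_{F_i}$, so Proposition 4.2(3) shows that $t_1\cdots t_i\in K'$. The linear equations for a vacuum vector are therefore defined over $K'$. Hence $V$ has a vacuum vector $v$, and $V\cong L(\mathbf B,t)$ over $K'$. Since $V=Av$, we get $K'=\phi(A)\subseteq K[t_1,\dots,t_r]$. By Zariski's lemma, $K'/K$ is finite.

Conversely, the products $t_1\cdots t_i$ generate $K'$ over $K$, so $K'v\subseteq Av$. Proposition 4.2(1) now gives simplicity over $A$. ∎

**Proof of Theorem A.** Proposition 4.2 gives simplicity, and Corollary 5.2 gives completeness. The module determines $\mathbf B$ by Lemma 4.3, and then $t$ by Proposition 4.2(3). ∎

**Proof of Theorem B.** Form $L(\mathbf B,t)$ over an extension field $K'$, and let $\mathfrak p$ be the kernel of the substitution $\xi\mapsto t$. The annihilator in $A$ of this module is $P(\mathbf B,\mathfrak p)$. It is prime because the module is simple over $K'[M]$. Every $\mathfrak p$ arises in this way.

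Conversely, let $P$ be prime, and let $\mathfrak j$ be the first ideal of Lemma 2.3 not contained in $P$. An element of $\mathfrak j\setminus P$ gives a nontrivial generalized polynomial identity for $A/P$. By Martindale's theorem [11], a prime ring with such an identity has primitive central closure. This closure is a quotient of $C[M]$, where the field $C$ is the extended centroid. So $P$ is the annihilator in $A$ of a simple $C[M]$-module. By Corollary 5.2, $P=P(\mathbf B,\mathfrak p)$ with $\mathbf B$ reduced.

To recover $(\mathbf B,\mathfrak p)$ from $P$, realize $P$ as the annihilator of $V=L(\mathbf B,t)$ over an algebraically closed field. Then $\mathfrak j$ acts by operators of finite rank. We claim that $c_J$ has a nonzero eigenvalue if and only if some $z\in\mathfrak j$ satisfies $c_J^Nzc_J^N\notin P$ for all $N$.

The condition is necessary because an eigenvector $v'$ lies in the span of $\mathfrak jv'$. It is sufficient because, for large $N$, the image of $c_J^Nzc_J^N$ is a finite-dimensional $c_J$-stable space on which $c_J$ is not nilpotent. By Lemma 4.3, $P$ therefore determines $\mathbf B$.

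For $z\in\mathfrak j$ and large $N$, the space $\kappa^NzV$ lies in $U$, and for suitable $z$ it is never zero. So a polynomial $f$ over $K$ vanishes at $(t_1,t_1t_2,\dots,t_1\cdots t_r)$ exactly when, for each $z\in\mathfrak j$, we have $f(c_{F_1},\dots,c_{F_r})\kappa^Nz\in P$ for large $N$. Thus $P$ determines $\mathfrak p$.

The claims about primitive ideals now follow from Corollary 5.2. The last claim holds because $\mathfrak p$ is an intersection of maximal ideals. ∎

## 6. The radical is nilpotent

Put $\chi_{\mathbf B}=\phi_{\mathbf B,(1,\dots,1)}$. The ideal $P_{\mathbf B}$ is spanned by the homogeneous $z$ with $\chi_{\mathbf B}(xzy)=0$ for all $x,y\in M$. Let $R$ be the intersection of the $P_{\mathbf B}$ over all full $\mathbf B$. By Theorem B, $R$ contains the Jacobson radical. We prove that $R$ is nilpotent, so that the two are equal.

**Lemma 6.1.** *Let $\mathbf B$ be full, and choose $k_\alpha\in\mathbb Z\cup\{\infty\}$ for each of its arcs. Then the function $\prod_\alpha\mathbf 1[\varepsilon_\alpha\le k_\alpha]$ vanishes on $P_{\mathbf B}$.*

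*Proof.* Work on the finite set of $w\in M$ of a given weight $\mu$, and put $\delta_\alpha=\mu_a-\mu_b$. We may take each $k_\alpha$ finite. We may also assume $k_\alpha\ge\max(0,\delta_\alpha)$, since otherwise the function is zero. For large $N$ put
$$x=\Big(\prod_\alpha d_\alpha^{k_\alpha}\Big)\kappa^N,\qquad y=\kappa^N\prod_\alpha u_\alpha^{k_\alpha-\delta_\alpha}.$$
Then $xwy$ is balanced. By Lemmas 2.1 and 3.2, $\varepsilon_\alpha(xwy)=\max(0,\varepsilon_\alpha(w)-k_\alpha)$. So the function equals $\chi_{\mathbf B}(xwy)$. ∎

For shapes, write $Q\to Q'$ if a nonempty up-set of $Q$ is isomorphic, with its labels, to a down-set of $Q'$. The next lemma is a version of Reading's theorem on pairwise compatible arcs [12].

**Lemma 6.2.** *Let $\mathcal S$ be a set of arcs with $\alpha\not\to\beta$ for all distinct $\alpha,\beta\in\mathcal S$. Then the members of $\mathcal S$ are arcs of one full block sequence.*

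*Proof.* We choose real numbers $h(1),h(2),\dots$ in turn so that $\operatorname{sign}(h_\alpha-h(j))=\mathrm{sg}_\alpha(j)$, where $h_\alpha$ is the value of $h$ at the left endpoint of $\alpha$. The level sets of $h$, in increasing order, are then the required blocks.

Suppose $h$ is defined below $q$, and consider the arcs with $a<q\le b$. We can choose $h(q)$ provided that, for distinct such arcs, $\mathrm{sg}_\beta(q)\le0\le\mathrm{sg}_\alpha(q)$ implies $h_\beta<h_\alpha$.

Let $p<q$ be the last place where $\mathrm{sg}_\alpha$ and $\mathrm{sg}_\beta$ fail to be equal and nonzero. Since $\alpha\not\to\beta$, we cannot have $\mathrm{sg}_\alpha(p)\le0\le\mathrm{sg}_\beta(p)$. Hence $\mathrm{sg}_\alpha(p)>\mathrm{sg}_\beta(p)$, which gives $h_\alpha>h_\beta$. ∎

### Tests

Let $Q$ be a shape, and let $f,g$ be functions from its down-sets to $\mathbb Z\cup\{-\infty\}$. Enlarge the time axis of a word to
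$$\text{past}<0<1<\dots<m<\text{future}.$$
For a schedule $\tau$ on this axis, let $X$ be the set of cells in the past and $X'$ the set of cells not in the future. Give $\tau$ the value
$$f(X)+\sum_{c\in X'\setminus X}Y_{\ell(c)}(\tau(c))+g(X'),$$
and call $\tau$ *bad* if this is positive. For a set $\Sigma$ of schedules, let $\langle\Sigma\rangle$ be $1$ if no member of $\Sigma$ is bad, and $0$ otherwise.

A *$Q$-test* is a function of the form $T=\langle\text{all schedules}\rangle$. It depends only on the numbers $\varepsilon_{X'\setminus X}$, so it is defined on $M$. Each $\mathbf 1[\varepsilon_Q\le k]$ is a $Q$-test. A function on the elements of a fixed weight is *$Q$-small* if it depends only on the $\varepsilon_{Q'}$ for proper subshapes $Q'$ of $Q$.

We shall evaluate tests on products $w=w_1\cdots w_k$ of words of fixed weights. Duplicate the times at the junctions, so that the factors occupy disjoint time intervals $\mathcal I_1<\dots<\mathcal I_k$. This does not change the values that occur. A schedule is *inside* $w_i$ if all its times lie in $\mathcal I_i$. When only $w_i$ varies, we have:

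**(T1)** A $Q$-test of $w$ is a $Q$-test of $w_i$. Indeed, maximize over the times before and after $\mathcal I_i$, and absorb the results into $f$ and $g$.

**(T2)** Suppose membership in $\Sigma$ depends only on which interval (or past, or future) receives each cell, and no member of $\Sigma$ is inside $w_i$. Then $\langle\Sigma\rangle$ is $Q$-small in $w_i$. Indeed, the cells sent to $\mathcal I_i$ form a proper convex subset of $Q$.

For a set $\mathcal S$ of shapes, let $\mathfrak a(\mathcal S)$ be the span of the homogeneous elements of $A$ killed by every product $\prod_{Q\in\mathcal S}T_Q$, where $T_Q$ is a $Q$-test. For $Q\in\mathcal S$, let $\mathcal S[Q]$ be obtained by removing $Q$ and adding all its proper subshapes.

On a fixed weight, every function of a family of invariants $\varepsilon_{Q'}$ is a linear combination of products $\prod\mathbf 1[\varepsilon_{Q'}\le k_{Q'}]$. So $\mathfrak a(\mathcal S)=0$ when $\mathcal S$ contains all shapes. Since tests of proper subshapes of $Q$ are $Q$-small, we also get:

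**(T3)** A homogeneous element of $\mathfrak a(\mathcal S[Q])$ is killed by the product of any $Q$-small function with one test for each member of $\mathcal S\setminus\{Q\}$.

**Proposition 6.3.** *For every $\mathcal S$, some power of $R$ lies in $\mathfrak a(\mathcal S)$. In particular, $R$ is nilpotent.*

*Proof.* Number the shapes in order of increasing size, and induct on $\sum_{Q\in\mathcal S}2^{\text{number of }Q}$. This sum is smaller for each $\mathcal S[Q]$. Fix a test for each member of $\mathcal S$. In each case below, we evaluate the product of these tests on a product $z_1\cdots z_k$ of homogeneous elements, with $w_i$ running over the support of $z_i$.

**Case 1: some $Q\in\mathcal S$ has a repeated label.** By convexity, $\Gamma=\{c\in Q:c+(1,1)\in Q\}$ is a nonempty proper down-set of $Q$, and $\Gamma+(1,1)$ is an up-set with the same labels.

Take $w=w_1w_2$. Let $\Sigma_i$ be the set of schedules inside $w_i$, and $\Sigma_0$ the set of all other schedules. Given $\sigma\in\Sigma_1$ and $\tau\in\Sigma_2$, exchange the times of $\sigma$ on $\Gamma+(1,1)$ with those of $\tau$ on $\Gamma$. This gives two schedules in $\Sigma_0$ with the same total value. If $\sigma$ and $\tau$ are bad, so is one of the new schedules. Hence
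$$(1-\langle\Sigma_1\rangle)(1-\langle\Sigma_2\rangle)\langle\Sigma_0\rangle=0,$$
and therefore
$$T_Q=(\langle\Sigma_2\rangle-1)\langle\Sigma_0\rangle+\langle\Sigma_1\rangle\langle\Sigma_0\rangle.$$
By (T2), the first term is $Q$-small in $w_1$ and the second is $Q$-small in $w_2$. By (T1) and (T3), $\mathfrak a(\mathcal S[Q])^2\subseteq\mathfrak a(\mathcal S)$.

**Case 2: $Q\to Q'$ for distinct $Q,Q'\in\mathcal S$.** Let $T,T'$ be their tests, and take $w=w_1w_2$. Define $T_\circ$ by omitting from $T$ the schedules inside $w_1$, and $T'_\circ$ by omitting from $T'$ the schedules inside $w_2$.

Suppose there are bad schedules for $Q$ inside $w_1$ and for $Q'$ inside $w_2$. Exchange their times on the up-set of $Q$ and the matching down-set of $Q'$. Neither new schedule is omitted, and one of them is bad. So $(T_\circ-T)(T'_\circ-T')=0$, that is,
$$TT'=T_\circ(T'-T'_\circ)+TT'_\circ.$$
Here $T_\circ$ is $Q$-small in $w_1$, and $T'_\circ$ is $Q'$-small in $w_2$. Also $T'_\circ$ is a $Q'$-test of $w_1$: in the proof of (T1), the omission changes only the new value $g(\emptyset)$. By (T3), $\mathfrak a(\mathcal S[Q])\,\mathfrak a(\mathcal S[Q'])\subseteq\mathfrak a(\mathcal S)$.

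**Case 3: neither case applies.** By Lemma 6.2, $\mathcal S=\{\alpha_1,\dots,\alpha_s\}$, with $s\ge0$, consists of arcs of a full $\mathbf B$. Let $T_1,\dots,T_s$ be their tests. Take
$$z_i,\ z_{2s+2-i}\in\mathfrak a(\mathcal S[\alpha_i])\quad(1\le i\le s),\qquad z_{s+1}\in P_{\mathbf B}.$$
We show that $\prod T_i$ kills $z_1\cdots z_{2s+1}$.

For the arc $\alpha_i$, let $\Lambda_i$ consist of the schedules with no time later than $\mathcal I_i$, and let $\Pi_i$ consist of those with no cell in the past. Suppose $\sigma\in\Lambda_i\cap\Pi_i$ and $\tau\notin\Lambda_i\cup\Pi_i$. Then $\min(\sigma,\tau)$ and $\max(\sigma,\tau)$ lie in $\Lambda_i\triangle\Pi_i$, and have the same total value as $\sigma$ and $\tau$. So if $\tau$ is bad and no member of $\Lambda_i\triangle\Pi_i$ is bad, then $\sigma$ is not bad. Hence
$$\langle\Lambda_i\rangle\langle\Pi_i\rangle-T_i=\langle\Lambda_i\triangle\Pi_i\rangle\big(1-\langle(\Lambda_i\cup\Pi_i)^c\rangle\big).$$
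By (T2), this is $\alpha_i$-small in $w_i$.

The factor $\langle\Lambda_i\rangle$ depends only on $w_1,\dots,w_i$, and $\langle\Pi_i\rangle$ is again a test. So, by (T1) and (T3), we may replace $T_i$ by $\langle\Lambda_i\rangle\langle\Pi_i\rangle$ for $i=1,\dots,s$ in turn, without changing the evaluation.

Now apply the mirror-image replacement to the tests $\langle\Pi_i\rangle$, using $w_{2s+2-i}$ for $i=1,\dots,s$ in turn. The result is a function independent of $w_{s+1}$, multiplied by tests that use neither past nor future. These tests have the form $\mathbf 1[\varepsilon_{\alpha_i}(w)\le k_i]$. Since $P_{\mathbf B}$ is an ideal, Lemma 6.1 shows that the sum over $w_{s+1}$ vanishes.

In each case, the induction hypothesis gives a power of $R$ inside $\mathfrak a(\mathcal S)$. ∎

## 7. The minimal primes

Every prime contains the nilpotent ideal $R$, and hence some $P_{\mathbf B}$ with $\mathbf B$ full. The next two lemmas therefore complete the proof of Theorem C.

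**Lemma 7.1.** *If $\mathbf B$ is full, then $P_{\mathbf B}\supseteq P_{\mathbf B'}$ for some linked $\mathbf B'$.*

*Proof.* If two adjacent blocks do not overlap, merge them to obtain $\mathbf B'$. This adds one arc and preserves the others. Lemma 6.1, with $k=\infty$ on the new arc, gives $P_{\mathbf B'}\subseteq P_{\mathbf B}$.

If a block $B_i$ has consecutive elements $a<b<c$, replace it by the two blocks $\{b\},B_i\setminus\{b\}$ to obtain $\mathbf B'$. This joins two arcs $\alpha,\beta$ into one arc $\gamma$ from $a$ to $c$. On words balanced for $\mathbf B$,
$$\max(\varepsilon_\alpha,\varepsilon_\beta)\le\varepsilon_\gamma\le\varepsilon_\alpha+\varepsilon_\beta.$$
For the first inequality, schedule all of $\beta$ at the start or all of $\alpha$ at the end. So $\chi_{\mathbf B}=\chi_{\mathbf B'}$ on these words, and again $P_{\mathbf B'}\subseteq P_{\mathbf B}$.

The first operation increases the total length of the arcs. The second preserves it and lowers the number of arcs. So the process stops, and it stops at a linked sequence. ∎

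**Lemma 7.2.** *If $\mathbf B,\mathbf B'$ are linked and $P_{\mathbf B'}\subseteq P_{\mathbf B}$, then $\mathbf B'=\mathbf B$.*

*Proof.* Let $\kappa,h,u_\beta,d_\beta$ refer to $\mathbf B$, and let $h'$ refer to $\mathbf B'$. Over the arcs $\beta$ of $\mathbf B$, form
$$e=\prod_\beta(d_\beta u_\beta-u_\beta d_\beta)=\sum_Z(-1)^{|Z|}e_Z,$$
where the word $e_Z$ uses $u_\beta d_\beta$ exactly for $\beta\in Z$. By Lemma 3.2,
$$\varepsilon_\beta(\kappa^ie_Z\kappa^j)=\mathbf 1[\beta\in Z].\tag{5}$$
So $\chi_{\mathbf B}(\kappa^Ne\kappa^N)=1$, and hence $\kappa^Ne\kappa^N\notin P_{\mathbf B'}$. Thus there are words $x,y$ such that the words $w_Z=x\kappa^Ne_Z\kappa^Ny$ satisfy $\sum_Z(-1)^{|Z|}\chi_{\mathbf B'}(w_Z)\ne0$.

For each $\beta$ there are therefore a set $Z$ and an arc $\alpha(\beta)$ of $\mathbf B'$ with
$$\varepsilon_{\alpha(\beta)}(w_Z)>\varepsilon_{\alpha(\beta)}(w_{Z\triangle\{\beta\}}).\tag{6}$$
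Choose a schedule $\tau^\beta$ attaining the left side.

Below, $O(1)$ denotes a bound depending only on $n$, and $N$ is large compared with these bounds. Call a schedule *nearly optimal* if its value on $w_\emptyset$ is within $O(1)$ of the maximum. Changing $Z$ changes values by $O(1)$, so each $\tau^\beta$ is nearly optimal.

The schedules $\tau^\beta$ use fewer than $n^2$ times altogether. In each of the two factors $\kappa^N$ we can therefore choose a *gap*: an open time interval that consists of whole copies of $\kappa$, contains none of these times, and has length tending to infinity with $N$. Call the times between the gaps *central*. A *central component* of a schedule is a connected component of the set of its cells with central times.

**Step 1. If a nearly optimal schedule for an arc avoids the gaps, then each central component is an arc of $\mathbf B$.**

Let the component have cells $p,\dots,q-1$, and put $\mu=\mathrm{wt}(\kappa)$, so that $\mu_j=r+1-h(j)$. On the factor $\kappa^Ne_\emptyset\kappa^N$, the function $Y_j$ is within $O(1)$ of an affine function of slope $(\mu_j-\mu_{j+1})/|\kappa|$.

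Any up-set of the component can be moved later by the length of the right gap. Any down-set can be moved earlier by the length of the left gap. By near optimality, the sum of $\mu_j-\mu_{j+1}$ is at most $0$ over each up-set and at least $0$ over each down-set.

For the whole component this gives $h(p)=h(q)$, so $\{p,q\}$ is a block. For the cells $p,\dots,j-1$ it shows that the sign of the arc at $j$ is $\operatorname{sign}(h(p)-h(j))$. This proves Step 1.

It follows that $\beta$ is a central component of $\tau^\beta$. Otherwise, by (5), we could reschedule the central components on $w_{Z\triangle\{\beta\}}$ without loss of value, contradicting (6). At a cost $O(1)$, move all cells of $\beta$ in $\tau^\beta$ to the first central time $k_0$.

Define $\pi(i)=h'(j)$ if $B_i=\{j\}$. If $B_i$ carries the arc $\beta$, let $B'_{\pi(i)}$ be the block carrying $\alpha(\beta)$. Then $|B_i|\le|B'_{\pi(i)}|$, and $B_i$ lies in the interval spanned by $B'_{\pi(i)}$. Since $\beta$ is a subshape of $\alpha(\beta)$,
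$$\operatorname{sign}(i-h(j))=\operatorname{sign}(\pi(i)-h'(j))\qquad(\min B_i<j<\max B_i).\tag{7}$$

**Step 2. $\pi(i)<\pi(i+1)$.**

If either block is a singleton, this follows from (7). Otherwise let $\beta,\beta'$ be the arcs of $B_i,B_{i+1}$. Put $\alpha=\alpha(\beta)$, $\alpha'=\alpha(\beta')$, $\tau=\tau^\beta$ and $\tau'=\tau^{\beta'}$. Suppose $\pi(i)\ge\pi(i+1)$. Then $\mathrm{sg}_\alpha\ge\mathrm{sg}_{\alpha'}$ wherever both are defined.

Let $p=\max(\min B_i,\min B_{i+1})$. The blocks overlap, so the cell $p$ belongs to both $\beta$ and $\beta'$, and $\tau_p=\tau'_p=k_0$. There are two possibilities.

- If $p\in B_{i+1}$, then $\mathrm{sg}_\alpha(p)=-1$, and hence $\mathrm{sg}_{\alpha'}(p)=-1$. So $\tau'_{p-1}$ lies before the left gap.
- If $p\in B_i$, then $\mathrm{sg}_{\alpha'}(p)=+1$, and hence $\mathrm{sg}_\alpha(p)=+1$. So $\tau_{p-1}$ lies after the right gap.

Let $p'<p$ be the last place where the two signs fail to be equal and nonzero. Then $\mathrm{sg}_\alpha(p')\ge0\ge\mathrm{sg}_{\alpha'}(p')$. On the cells $p',\dots,p$, replace $\tau$ by $\min(\tau,\tau')$ and $\tau'$ by $\max(\tau,\tau')$. The signs at $p'$ and the equality $\tau_p=\tau'_p$ ensure that (1) still holds. The total value is unchanged, so both new schedules are nearly optimal. They also avoid the gaps.

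In the first possibility, the new $\tau$ has a central component with endpoints $p$ and $\max B_i$. In the second, the new $\tau'$ has one with endpoints $p$ and $\max B_{i+1}$. In both cases the endpoints lie in different blocks, contradicting Step 1.

**Step 3. $\mathbf B=\mathbf B'$.**

Both sequences are full, $\pi$ is strictly increasing, and $|B_i|\le|B'_{\pi(i)}|$. So $\pi$ is the identity, $|B_i|=|B'_i|$ for all $i$, and the singleton blocks agree.

Let $j$ be the smaller element of a pair $B'_k$, and let $j\in B_i$. Then $B_i$ is a pair, and we claim that $j=\min B_i$. This is clear if $i=k$. Otherwise $j<\min B_k$. By (7), $j$ lies in the interval spanned by no $B_l$ with $l$ strictly between $i$ and $k$. Consecutive blocks overlap, so all these blocks lie to the right of $j$. Since $B_i$ overlaps one of them or $B_k$, the claim follows.

Thus the pairs of $\mathbf B$ and of $\mathbf B'$ have the same set of smaller elements, and hence the same set of larger elements. Summing the inequalities $\min B'_i\le\min B_i$ shows that all are equalities. The same holds for the inequalities $\max B'_i\ge\max B_i$. ∎
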